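\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{clm}[equation]{Claim}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\varkappa}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Pb}{\mathbf P}
\newcommand{\wt}{\widetilde}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\motto}[2]{\begin{flushright}\small #1\\ \textit{#2}\end{flushright}}

\begin{document}

\title[Liouville marginals of a non-Liouville measure]{Liouville marginals of a non-Liouville measure: one lamp at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
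We give a short proof of Kaimanovich's theorem on non-Liouville measures with Liouville marginals on the square of the lamplighter group. It rests on a single inequality between differences of a bounded harmonic function.
\end{abstract}

\subjclass{60J50, 60B15, 43A07}
\keywords{Liouville property, harmonic function, lamplighter group, infinite entropy.}

\maketitle

\section*{Introduction}

{\bf 1.} A probability measure on a countable group determines a random walk, and the measure is called \emph{Liouville} if the Poisson boundary of this walk is trivial. This property can be viewed in two ways. For a probabilist it is a zero--one law for the events that depend only on the eventual behaviour of a sample path. For an analyst it says that bounded harmonic functions are constant.

A measure on a product of two groups has two marginals, and if it is Liouville, then so are they. For measures of finite entropy the converse also holds, because of the entropy criterion of V.~A.~Kaimanovich -- A.~M.~Vershik \cite{KV83} and Y.~Derriennic \cite{D80}; see \cite[\S~2.3]{K24}.

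\medskip

{\bf 2.} Kaimanovich \cite{K24} discovered that the converse fails when the entropy is infinite. Starting from his example of 1983 \cite{K83}, he introduced a family of Liouville measures $\mu$ on the lamplighter group $\Lc$, and showed that an almost diagonal coupling $\wt\mu$ of two copies of $\mu$ is not Liouville.

The harder half of his proof concerns $\mu$. The Borel -- Cantelli lemma provides increments of very long range. One of them is selected by a stopping time and altered, and this operation is shown to preserve the measure on the path space. The resulting total variation estimate is then fed into the characterization of Liouville measures by asymptotic invariance of the Ces\`aro means of their convolution powers. The measure $\wt\mu$ is treated by passing to a quotient walk and appealing to the non-degeneracy of its limit configuration.

A.~V.~Alpeev \cite{A24} subsequently found symmetric non-degenerate examples on the product of any two amenable groups that have non-trivial ICC quotients. His measures are different, and his argument combines F{\o}lner sets and record times with the switching elements of J.~Frisch, Y.~Hartman, O.~Tamuz, and P.~Vahidi Ferdowsi \cite{FHTV19}. B.~Forghani and J.~Frisch \cite{FF26} have recently applied similar tools to convex combinations of Liouville measures. We do not reprove these results.

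\medskip

{\bf 3.} Our purpose is to prove Kaimanovich's theorem, for his whole family of measures, by looking at one lamp at a time. Given a bounded $\mu$-harmonic function, let $D_k$ be the supremum of the changes in its value caused by switching the lamp $k$ sites to the right of the lamplighter. One application of the mean value property gives
$$
D_k \le (1-r_k)\,D_{k+1} \;,
$$
where $r_k$ is the probability that the next step randomizes this lamp. The hypothesis of the theorem says precisely that $\sum r_k=\infty$, so all $D_k$ vanish. No stopping time, transformation of paths, estimate of convolution powers, or asymptotic invariance criterion is needed. As for $\wt\mu$, there is a site at which the difference of the two configurations is set by the first step and never changes again.

The measures are Kaimanovich's, and so is the observation that an increment of long range is insensitive to switching a lamp. Taking the supremum of differences of a harmonic function is a device familiar from elementary proofs of the Choquet -- Deny theorem (see W.~Feller \cite[\S~XI.9]{F71}). The condition $\sum r_k=\infty$ is of the same kind as in J.~Mineka's tail triviality criterion for sums of independent random variables \cite{M73}. Detecting a non-trivial boundary by the final state of a lamp goes back to \cite{KV83}. Our contribution is only the short route to the theorem obtained by combining these ideas.

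One correction to the statement is necessary. In the arXiv text of \cite{K24} the product measure $\ka_n\otimes\ka_n$ is printed where the introduction and the proof of that paper require the diagonal measure $\diag\ka_n$. We prove the intended statement, and we also show that the literal one is false.

\medskip

{\bf 4.} Section~\ref{sec:def} fixes the notation. In Section~\ref{sec:rw} we define the measures and show that $\wt\mu$ is not Liouville (Claim~\ref{clm:non}). In Section~\ref{sec:inf} we show that $\mu$ is Liouville (Lemma~\ref{lem:main}), which yields Theorem~\ref{thm:main}. The two closing remarks recover the accompanying results of \cite{K24}, and the Appendix deals with the misprint. Neither is used in the proof of the theorem.

\section{Liouville property and wreath products} \label{sec:def}

\motto{O Leerie, I'll go round at night and light the lamps with you!}{R.~L.~Stevenson. The Lamplighter}

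\subsection{} \label{sec:liou}

Let $\mu$ be a probability measure on a countable group $G$. We write $\Pb_g$ for the law of the \textsf{random walk} $g_t=gh_1\cdots h_t$, $t\ge0$, whose increments $h_t$ are independent with distribution $\mu$. A measurable set of paths is \textsf{invariant} if deleting the first term of a path does not affect its membership in the set. As in \cite[\S~1.3]{K24}, the measure $\mu$ is \textsf{Liouville} if $\Pb_e(A)\in\{0,1\}$ for every invariant $A$, where $e$ is the identity of $G$.

A function $f$ on $G$ is \textsf{$\mu$-harmonic} if $f(g)=\sum_h\mu(h)f(gh)$ for all $g$. It is classical \cite{B55} that \emph{if all bounded $\mu$-harmonic functions on $G$ are constant, then $\mu$ is Liouville}. Indeed, for an invariant $A$ the function $f(g)=\Pb_g(A)$ is harmonic, and $f(g_t)=\Pb_e(A\mid g_0,\dots,g_t)$ converges almost surely to the indicator of $A$.

\subsection{}

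Let $\Phi$ be the additive group of finitely supported \textsf{configurations} $\ph:\ZZ\to\ZZ/2\ZZ$. It is generated by the configurations $\eps_k$ with $\supp\eps_k=\{k\}$, $k\in\ZZ$, and it carries the shifts $(T^n\ph)(z)=\ph(z-n)$. The \textsf{lamplighter group} $\Lc$ is the set $\ZZ\times\Phi$ with the multiplication
$$
(n,\psi)(l,\ph) = (n+l,\,\psi+T^n\ph) \;.
$$
We identify $\eps_k$ with $(0,\eps_k)\in\Lc$. For every element of the form $h=(-1,\ph)$ one has
\begin{equation} \label{eq:comm}
\eps_k h = (-1,\ph+\eps_k) = h\,\eps_{k+1} \qquad\forall\,k\in\ZZ \;.
\end{equation}

The pairs $\bigl((n,\ph),(n,\ph')\bigr)$ form a subgroup $\wt\Lc_0$ of $\Lc\times\Lc$. We write them as $(n,\ph,\ph')$.

\section{Random walks on the groups $\Lc$ and $\wt\Lc_0$} \label{sec:rw}

\motto{How far that little candle throws his beams!}{W.~Shakespeare. The Merchant of Venice}

\subsection{} \label{sec:meas}

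The following measures are those of \cite[\S\S~4.1, 4.4]{K24}. For $n\ge1$ let $\ka_n$ be the uniform distribution on the finite set
$$
K_n = \bigl\{\ph\in\Phi : \supp\ph\subset\{0,\dots,n\},\ \ph(n)=1 \bigr\} \;.
$$
These sets are pairwise disjoint, and
\begin{equation} \label{eq:sym}
K_n+\eps_k=K_n \qquad\text{for}\quad 0\le k<n \;.
\end{equation}
Let $\wt\ka_n$ be any probability measure on $K_n\times K_n$ with both marginals equal to $\ka_n$. Exactly one such measure is concentrated on the diagonal, and we denote it by $\diag\ka_n$.

Fix a probability distribution $\al=(\al_n)_{n\ge1}$, write $|\al|=\sum_n n\al_n$ for its first moment, and put
$$
\la=\sum_n\al_n\ka_n \;,\qquad \mu=\de_{-1}\otimes\la \;,\qquad
\wt\la=\sum_n\al_n\wt\ka_n \;,\qquad \wt\mu=\de_{-1}\otimes\wt\la \;.
$$
Then $\mu$ is a measure on $\Lc$, and $\wt\mu$ is a measure on $\wt\Lc_0\subset\Lc\times\Lc$ with both marginals equal to $\mu$. Finally, let
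$$
N=\{n\in\supp\al : \wt\ka_n\ne\diag\ka_n\} \;.
$$

\subsection{}

We begin with the joint walk.

\begin{clm} \label{clm:non}
If $\supp\al$ is infinite, while $N$ is finite and non-empty, then $\wt\mu$ is not Liouville.
\end{clm}

\begin{proof}
The pairs $(\ph,\ph')\in\supp\wt\la$ with $\ph\ne\ph'$ form a finite non-empty set. Let $m$ be the largest integer such that $\ph(m)\ne\ph'(m)$ for one of these pairs.

The walk issued from the identity with increments $(-1,\ph_t,\ph'_t)$ is at time $t$ at the point $(-t,\psi_t,\psi'_t)$, where
$$
\psi_t(m)=\ph_1(m)+\ph_2(m+1)+\dots+\ph_t(m+t-1) \;,
$$
and likewise for $\psi'_t(m)$. By the choice of $m$, these two sums can differ only in their first terms. Hence the invariant event ``$\psi_t(m)\ne\psi'_t(m)$ for all large $t$'' has probability $\wt\la\{\ph(m)\ne\ph'(m)\}$. This number is positive by the choice of $m$. It is less than $1$ because $N\ne\supp\al$, so that $\wt\la$ charges the diagonal.
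\end{proof}

\section{Infinite entropy} \label{sec:inf}

\motto{Put out the light, and then put out the light.}{W.~Shakespeare. Othello}

\subsection{}

It remains to deal with the marginals.

\begin{lem} \label{lem:main}
If $|\al|=\infty$, then every bounded $\mu$-harmonic function $f$ on $\Lc$ is constant.
\end{lem}

\begin{proof}
Put $r_k=\sum_{n>k}\al_n$ for $k\ge0$ and $r_k=0$ for $k<0$, so that $\sum_k r_k=|\al|=\infty$. Let
$$
D_k=\sup_{g\in\Lc}|f(g\eps_k)-f(g)| \le 2\|f\|_\infty \;,\qquad k\in\ZZ \;.
$$
Since $f$ is harmonic,
$$
f(g\eps_k)-f(g)=\sum_h\mu(h)\bigl[f(g\eps_kh)-f(gh)\bigr] \;.
$$
If $0\le k<n$, then by \eqref{eq:sym} the map $h\mapsto\eps_kh$ permutes the set $\{-1\}\times K_n$, on which $\mu$ is constant, so this set contributes zero to the sum. The remaining $h$ have total mass $1-r_k$, and by \eqref{eq:comm} each of their brackets equals $f(gh\eps_{k+1})-f(gh)$. Therefore
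\begin{equation} \label{eq:main}
D_k\le(1-r_k)\,D_{k+1} \qquad\forall\,k\in\ZZ \;.
\end{equation}
Iterating, we obtain
$$
D_k\le 2\|f\|_\infty\prod_{j\ge k}(1-r_j)=0 \;.
$$
Thus $f(n,\psi)$ does not depend on $\psi$, say $f(n,\psi)=u(n)$. Harmonicity now reads $u(n)=u(n-1)$, so $f$ is constant.
\end{proof}

\subsection{}

We have arrived at the main result of \cite{K24}.

\begin{thm}[Kaimanovich {\cite[\S~5.2]{K24}}] \label{thm:main}
Let $\al$ have infinite first moment, and let the set of those $n\in\supp\al$ for which $\wt\ka_n\ne\diag\ka_n$ be finite and non-empty. Then the measure $\wt\mu$ on $\wt\Lc_0\subset\Lc\times\Lc$ is not Liouville, whereas both of its marginals on $\Lc$ are Liouville.
\end{thm}

\begin{proof}
Since $|\al|=\infty$, the support of $\al$ is infinite, and Claim~\ref{clm:non} applies to $\wt\mu$. Both marginals are equal to $\mu$, which is Liouville by Lemma~\ref{lem:main} and \S~\ref{sec:liou}.
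\end{proof}

\begin{rem}
The one-sided Liouville theorem of \cite[\S~5.2]{K24} adds that the reflected measure $\check\mu(g)=\mu(g^{-1})$ is not Liouville. This too is visible on one lamp. The increments of the reflected walk are $(1,T\ph_t)$ with $\la$-distributed $\ph_t$. Its configuration at any time $t\ge1$ is $T\ph_1+\dots+T^t\ph_t$, and the value of this configuration at the site $1$ is the fair bit $\ph_1(0)$.
\end{rem}

\begin{rem}
The converse of Lemma~\ref{lem:main}, which is deduced in \cite[\S~5.1]{K24} from the entropy criterion, also has a direct proof. Let $|\al|<\infty$, and let $c_j$ be the $\la$-mean of $(-1)^{\ph(j)}$. Then $c_0=0$ and
$$
\sum_j(1-c_j)=2\sum_\ph\la(\ph)\,|\supp\ph|\le 2(|\al|+1)<\infty \;.
$$
Hence there is a largest $m$ with $c_m=0$, and $C=\prod_{j>m}c_j\ne0$. The bounded function
$$
F(n,\psi)=(-1)^{\psi(m)}\prod_{j\ge m-n}c_j
$$
is $\mu$-harmonic, because a step from $(n,\psi)$ removes the factor $c_{m-n}$ and introduces the sign $(-1)^{\ph(m-n)}$, whose mean is $c_{m-n}$. For the walk issued from the identity, $F(g_1)=\pm C$ with equal probabilities. So the limit of the bounded martingale $F(g_t)$ is a non-constant invariant random variable, and $\mu$ is not Liouville.

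As observed in \cite[\S~5.1]{K24}, the entropy of $\mu$ is $H(\mu)=H(\al)+|\al|\log2$, and $H(\al)\le|\al|\log 2$ by the Gibbs inequality with the weights $2^{-n}$. Consequently, $\mu$ is Liouville exactly when $H(\mu)=\infty$.
\end{rem}

\section{Appendix. ``Product'' and ``diagonal''}

\subsection{}

In the arXiv text of \cite[\S\S~4.4, 5.2]{K24} the exceptional indices are defined by the condition $\wt\ka_n\ne\ka_n\otimes\ka_n$. However, the proof there uses that $\ph+\ph'=0$ holds $\wt\ka_n$-almost surely exactly for the non-exceptional $n$, which means that $\wt\ka_n=\diag\ka_n$. The introduction of that paper (n$^{\mathrm o}$~4) also describes $\wt\mu$ as almost diagonal. Thus Theorem~\ref{thm:main} is the statement intended there. With genuine product measures the conclusion is the opposite one.

\begin{clm}
If $|\al|=\infty$ and there is $M$ such that $\wt\ka_n=\ka_n\otimes\ka_n$ for all $n\in\supp\al$ with $n>M$, then $\wt\mu$ is Liouville.
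\end{clm}

\begin{proof}
Let $f$ be a bounded $\wt\mu$-harmonic function on $\wt\Lc_0$. The elements $a_k=(0,\eps_k,0)$ satisfy $a_kh=ha_{k+1}$ for all $h\in\supp\wt\mu$. If $0\le k<n$ and $n>M$, then $h\mapsto a_kh$ permutes the set $\{-1\}\times K_n\times K_n$, on which $\wt\mu$ is constant. So the proof of \eqref{eq:main} goes through with $a_k$ in place of $\eps_k$ and with $r_k=\sum_{n>\max(k,M)}\al_n$ for $k\ge0$. Since $\sum_k r_k=\sum_{n>M}n\al_n=\infty$, the value $f(n,\psi,\psi')$ does not depend on $\psi$. The same argument with $(0,0,\eps_k)$ shows that it does not depend on $\psi'$. Hence $f$ is constant, as in Lemma~\ref{lem:main}.
\end{proof}

\end{document}
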